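\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\ulambda}{\underline{\smash{\lambda}}}
\newcommand{\umu}{\underline{\smash{\mu}}}
\DeclareMathOperator{\Sym}{Sym}
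\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inc}{Inc}
\let\ol\overline
\let\defn\emph
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\title{Weakly homogeneous tensor spaces via Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \defn{Zariski class} consists of all tensor spaces with a given ideal of polynomial identities. Harman and Snowden proved that every such class has exactly one countable weakly homogeneous member, up to isomorphism. Their argument rests on the structure theory of $\GL$-varieties, the universality theorem for tensors, and an earlier construction of homogeneous tensor spaces. We give a short proof that uses none of these. It needs only Dickson's lemma and basic facts about finite dimensional varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tensor spaces}

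Throughout, $k$ denotes an algebraically closed field of characteristic~0, and $\ulambda=[\lambda_1,\ldots,\lambda_r]$ is a tuple of partitions, some of which may be empty. A \defn{$\ulambda$-space}, or \defn{tensor space}, consists of a $k$-vector space $V$ and a linear functional $\omega_i$ on each of the Schur modules $\bS_{\lambda_i}(V)$. The words \defn{finite}, \defn{infinite} and \defn{countable} refer to the dimension of $V$, the last meaning $\aleph_0$.

The polynomial identities satisfied by the forms $\omega_i$ make up an ideal $\fI(V)$, and the spaces sharing one such ideal form a \defn{Zariski class}. The space $V$ is \defn{weakly homogeneous} if there is a polynomial $f \notin \fI(V)$ such that $\Aut(V)$ permutes the embeddings $W \to V$ transitively for every finite $W$ with $f \notin \fI(W)$. For a quadratic space of finite rank $\rho$, for instance, one can take $f$ to be the $\rho \times \rho$ Gram determinant. Details are given in \S\ref{s:ten}.

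\subsection{Results}

Our purpose is to give an elementary proof of the following theorem of Harman and Snowden \cite[Theorem~1.1]{HS2}.

\begin{theorem} \label{mainthm}
Every Zariski class of $\ulambda$-spaces contains a countable weakly homogeneous space, and any two such spaces in the same class are isomorphic.
\end{theorem}

The proof has three steps.

\textit{(a) Coordinates.} We order the structure constants of a tensor space and ask which are algebraic over earlier ones, modulo the identities of the class. Dickson's lemma reduces these dependencies to finitely many. It follows that, where a single polynomial $h$ is non-zero, the extensions of a finite space are described by freely chosen structure constants (Theorem~\ref{thm:key}).

\textit{(b) Ages.} The codimension of the locus of $N$-dimensional spaces containing a given finite space, on which $h$ is non-zero, cannot increase with $N$. It is therefore eventually constant, and this forces all infinite members of the class to have the same finite subspaces (Theorem~\ref{thm:age}). This gives uniqueness.

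\textit{(c) Extensions.} By solving a triangular system of equations, we fit all the extensions of a suitable finite space by one vector into a single finite space (Proposition~\ref{prop:plus}). Iterating this construction gives existence.

Apart from linear algebra, we use three outside facts: a subset of $\bN^p$ has finitely many minimal elements (Dickson's lemma); the image of a morphism of finite dimensional varieties is constructible; and a proper closed subset of an irreducible variety has smaller dimension. The other results stated in the introduction of \cite{HS2}, on ages, isogeny and automorphism groups, come out of the same argument (Theorem~\ref{thm:age} and Corollary~\ref{cor:more}). So does the description of weakly homogeneous spaces by algebraic functors (Proposition~\ref{prop:functor}).

\subsection{Relation to previous work}

We comment on three bodies of work.

\textit{(a) The original proof.} The only earlier proof of Theorem~\ref{mainthm} that we know is the one in \cite{HS2}. It parametrizes the Zariski class by an affine space of tensors, and pushes forward the universal homogeneous space constructed in \cite{HS1}. This requires the decomposition theorem for morphisms, Chevalley's theorem for $\GL$-varieties and the theory of typical morphisms, all from \cite{BDES}, as well as the universality theorem of \cite{KaZ,BDDE}. We need no parametrization and no morphisms of $\GL$-varieties, and the universality theorem becomes a consequence (Remark~\ref{rmk:univ}).

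\textit{(b) The shift theorem.} Theorem~\ref{thm:key} is a non-equivariant version of the shift theorem of Bik, Draisma, Eggermont and Snowden \cite[Theorem~5.1]{BDES}. The idea of solving for coordinates after inverting a derivative of a minimal equation was brought to this subject by Draisma \cite{Draisma}; see also \cite[Lemma~3.8]{CDDEF} for an iterated form of it. Those arguments proceed by induction on polynomial functors. Ours is modeled instead on the leaders and separants of Ritt and Kolchin \cite{Kolchin}, and the statement is analogous to Tressl's structure theorem for differential algebras \cite{Tressl}. Orderings compatible with increasing maps of indices are familiar from \cite{Cohen,HillarSullivant}.

\textit{(c) Fra\"iss\'e theory.} The back-and-forth arguments in \S\ref{s:main} are standard, and uniqueness is deduced from equality of ages just as in \cite{HS2}. Amalgamation over a cofinal class of structures goes back to Calais; see \cite{KKKP}. Since $k$ may be uncountable, one cannot enumerate the finite spaces. The remedy of using one finite space that contains a whole family of others is taken from \cite{HS1}.

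\subsection{Outline}

We set up coordinates in \S\ref{s:ten}. Steps (a), (b) and (c) of the proof occupy \S\ref{s:key}, \S\ref{s:age} and \S\ref{s:ext}, and they are assembled in \S\ref{s:main}.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[{$[n]$}] the set $\{1,\ldots,n\}$
\item[$\bV$] the vector space with basis $e_1,e_2,\ldots$
\item[$k^S$] the span of the $e_j$ with $j \in S$; we write $k^n$ when $S=[n]$
\item[$R$] the polynomial ring on the structure constants (\S\ref{ss:ideal})
\item[$X_n$] the variety of admissible structures on $k^n$ (\S\ref{ss:adm})
\item[$m,h$] the integer and the polynomial of Theorem~\ref{thm:key}
\end{description}

\section{Tensor spaces} \label{s:ten}

\subsection{Identities} \label{ss:ideal}

Put $d_i=|\lambda_i|$. A Young symmetrizer presents $\bS_{\lambda_i}(V)$ as a quotient of $V^{\otimes d_i}$, so we may view $\omega_i$ as a $d_i$-linear form obeying certain linear symmetry relations. An \defn{embedding} of $\ulambda$-spaces is a linear injection preserving these forms.

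Let $R=\Sym(\bigoplus_i \bV^{\otimes d_i})$. This is the polynomial ring in the \defn{variables}
\[
x_{i,J}=e_{j_1}\otimes\cdots\otimes e_{j_{d_i}}, \qquad 1 \le i \le r, \quad J=(j_1,\ldots,j_{d_i}).
\]
The \defn{level} of $x_{i,J}$ is the largest entry of $J$, or $0$ if $J$ is empty. The variable is \defn{supported} in a set $S$ if all entries of $J$ lie in $S$. Such variables generate a subring $R_S$, and we put $R_n=R_{[n]}$.

Given $f \in R_n$ and vectors $v_1,\ldots,v_n$ in a $\ulambda$-space $V$, we obtain a scalar $f(v_1,\ldots,v_n)$ by substituting $\omega_i(v_{j_1},\ldots,v_{j_{d_i}})$ for $x_{i,J}$. Let $\fI(V) \subset R$ be the ideal of those $f$ for which this scalar is always zero. We record three observations.
\begin{enumerate}[(a)]
\item Linear endomorphisms of $\bV$ act on $R$ and preserve $\fI(V)$, since they merely replace the $v_j$ by linear combinations.
\item An element of $R_n \setminus \fI(V)$ gives a non-zero polynomial function on $W^n$ for every sufficiently large finite subspace $W$ of $V$. Hence $\fI(V)$ is prime. Moreover, if $\dim V \ge n$ then such an element is non-zero on some linearly independent tuple.
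\item For a vector space $T$, the structure on $V$ pulls back along $V \oplus T \to V$. We call this \defn{padding} $V$ by $T$. It does not change the ideal, so every Zariski class has an infinite member.
\end{enumerate}

\subsection{Weak homogeneity}

For $f \in R$, we say that a $\ulambda$-space $W$ is \defn{$f$-generic} if $f \notin \fI(W)$. This property passes to any space containing $W$.

\begin{definition} \label{defn:wh}
A $\ulambda$-space $V$ is \defn{weakly homogeneous} if there is $f \in R \setminus \fI(V)$, called a \defn{witness}, such that any two embeddings of a finite $f$-generic space into $V$ differ by an automorphism of $V$.
\end{definition}

\begin{remark}
These notions agree with those of \cite{HS2}, which are phrased geometrically. The coordinate ring of the space $\bA^{\ulambda}$ of $\ulambda$-structures on $\bV$ is the quotient of $R$ by the symmetry relations. These lie in every $\fI(V)$, so the Zariski classes are the same.

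Let $\ol{O}_V \subset \bA^{\ulambda}$ be the zero locus of $\fI(V)$. In \cite[\S 5.3]{HS2}, one has a certain dense subset $C$ of $\ol{O}_V$, which is a finite union of $\GL$-stable locally closed sets. Transitivity on embeddings is required for the finite $W$ whose generalized orbit $O_W$ lies in some fixed dense $\GL$-stable open subset $U$ of $C$. For $f \notin \fI(V)$, let $U_f \subset \ol{O}_V$ be the open set where some $\GL$-translate of $f$ is non-zero. If $W$ embeds into $V$, then $O_W \subset U_f$ exactly when $W$ is $f$-generic. Since $\ol{O}_V$ is irreducible, any $U$ as above contains some $U_f$, and then $f$ is a witness. Conversely, given a witness $f$, choose $g \notin \fI(V)$ with $U_g \subset C$ and take $U=U_{fg}$.
\end{remark}

\subsection{Admissible spaces} \label{ss:adm}

For the rest of the paper we fix a Zariski class $\cZ$, with ideal $\fI$. Let $A$ be the domain $R/\fI$, and let $A_S$ and $A_n$ be the images of $R_S$ and $R_n$ in it. A $\ulambda$-space $W$ is \defn{admissible} if $\fI \subset \fI(W)$. Admissibility is preserved by pull-back along linear maps and by increasing unions.

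Admissible structures on $k^S$ correspond to $k$-algebra homomorphisms $A_S \to k$. Indeed, a homomorphism $R_S \to k$ is the same as a tuple of multilinear forms on $k^S$. By \S\ref{ss:ideal}(a), evaluating an element of $\fI$ on arbitrary vectors of $k^S$ amounts to evaluating an element of $\fI \cap R_S$ on the basis.

In particular, the admissible structures on $k^n$ form an irreducible affine variety $X_n$ with coordinate ring $A_n$. An $n$-tuple of vectors in an admissible space determines a point of $X_n$ by pull-back, which we call its \defn{type}. If $V \in \cZ$ is infinite, then the types of the independent $n$-tuples in $V$ are dense in $X_n$, by \S\ref{ss:ideal}(b).

\section{The key result} \label{s:key}

The goal of this section is the following description of $A$.

\begin{theorem} \label{thm:key}
There are an integer $m$, a polynomial $h \in R_m \setminus \fI$, and a set of variables of level $>m$, called \defn{free}, with the following property. For every set $S \supset [m]$ of positive integers, $A_S[1/h]$ is the polynomial ring over $A_m[1/h]$ on the free variables supported in $S$.
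\end{theorem}

\begin{example}
For quadratic spaces of rank $\rho$, one can take $m=\rho$ and $h=\det(x_{ab})_{a,b \le \rho}$, with free variables $x_{ab}$ for $a \le \rho<b$. In other words, a symmetric matrix of rank $\rho$ with invertible upper left $\rho \times \rho$ block is determined by its first $\rho$ rows, and outside that block these rows are arbitrary.
\end{example}

Order the variables $x_{i,J}$ first by level, then by $i$, and then lexicographically by $J$. Each variable $x$ has finitely many predecessors; let $R_{<x}$ be the subalgebra they generate. Let $\Inc$ be the set of strictly increasing maps from the positive integers to themselves. It acts on variables by $\sigma x_{i,J}=x_{i,\sigma(J)}$. The order has two evident properties: $y<x$ implies $\sigma y<\sigma x$, and lowering entries of $J$ lowers $x_{i,J}$.

\begin{lemma} \label{lem:dickson}
Any set $D$ of variables has a finite subset $D_0$ with $D \subset \Inc \cdot D_0$.
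\end{lemma}

\begin{proof}
There are finitely many possibilities for $i$ and for the pattern of equalities and inequalities among the entries of $J$, so we may assume that these are constant on $D$. Let $a_1<\cdots<a_p$ be the distinct entries of $J$, and attach to $x_{i,J}$ the vector
\[
(a_1,\ a_2-a_1,\ \ldots,\ a_p-a_{p-1}) \in \bN^p.
\]
If the vector of $x$ is componentwise at most that of $y$, then $y \in \Inc \cdot x$. Now apply Dickson's lemma.
\end{proof}

Call a variable $x$ \defn{algebraic} if its image in $A$ is algebraic over the image of $R_{<x}$.

\begin{lemma} \label{lem:raise}
Let $x$ be an algebraic variable. There is $h_x \in R_{<x}[x] \setminus \fI$ such that $h_x z \in R_{<z}+\fI$ for every $z \in \Inc \cdot x$ other than $x$.
\end{lemma}

\begin{proof}
Among the elements of $\fI \cap R_{<x}[x]$ whose leading coefficient is not in $\fI$, choose $f$ of least degree in $x$. Put $h_x=\partial f/\partial x$. Since $k$ has characteristic~0, minimality gives $h_x \notin \fI$.

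Let $z=\sigma x \ne x$ with $\sigma \in \Inc$, and consider the endomorphisms
\[
g_s \colon \bV \to \bV, \qquad e_j \mapsto e_j+s\,e_{\sigma(j)}.
\]
We have $g_s f \in \fI$ for all $s \in k$, so each coefficient of the polynomial $g_sf \in R[s]$ lies in $\fI$.

As $j \le \sigma(j)$ for all $j$, every variable $y$ is sent by $g_s$ to a $k[s]$-linear combination of variables $\le \sigma y$, in which the term of highest degree in $s$ is a power of $s$ times $\sigma y$. Thus $g_s y \in R_{<z}[s]$ for $y<x$, and $g_s x=u+cz$ with $u \in R_{<z}[s]$ and $0 \ne c \in k[s]$. Since $g_0$ is the identity and $x \ne z$, we have $u(0)=x$ and $c(0)=0$. Taylor expansion in $cz$ gives
\[
g_s f \equiv P+cz\,Q \pmod{c^2}, \qquad P,Q \in R_{<z}[s], \quad Q(0)=h_x.
\]
Let $bs^a$ be the lowest non-zero term of $c$. Then $a \ge 1$, so $s^{a+1}$ divides $c^2$. The coefficient of $s^a$ in $g_sf$ is therefore $bh_xz$ plus an element of $R_{<z}$, which proves the lemma.
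\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply Lemma~\ref{lem:dickson} to the set $D$ of algebraic variables. Let $m$ bound the levels of the members of $D_0$, and put $h=\prod_{x \in D_0} h_x$. Then $h \in R_m$, and $h \notin \fI$ because $\fI$ is prime. Declare the free variables to be those of level $>m$ that are not algebraic. They are algebraically independent over $A_m$, since each is transcendental over the ring generated by all its predecessors.

Let $z$ be an algebraic variable of level $>m$ supported in $S$. Then $z$ lies in $\Inc \cdot D_0$ but not in $D_0$, so Lemma~\ref{lem:raise} gives $P \in R_{<z}$ with $hz-P \in \fI$. The coordinate projection $\bV \to k^S$ preserves $\fI$, fixes the variables supported in $S$, and kills the others. Applying it, we may assume that $P \in R_{<z} \cap R_S$. Now $z=P/h$ in $A_S[1/h]$. By induction on the order, $A_S[1/h]$ is generated over $A_m[1/h]$ by the free variables supported in $S$.
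\end{proof}

For $n \ge m$ and $Y \subset X_n$, write $Y^\circ$ for the part of $Y$ where $h \ne 0$. The theorem gives an isomorphism
\begin{equation} \label{eq:product}
X_{n+1}^\circ \cong X_n^\circ \times \bA^{q(n)}
\end{equation}
under which restriction to $k^n$ is the first projection. Here $q(n)$ is the number of free variables of level $n+1$.

We call a $\ulambda$-space \defn{good} if it is finite, admissible and $h$-generic. By \S\ref{ss:ideal}(b), a good space of dimension $n \ge m$ has a basis identifying it with a point of $X_n^\circ$. In an infinite member of $\cZ$, every finite subspace is contained in a good one of dimension $\ge m$.

\section{The age of a tensor space} \label{s:age}

The finite $\ulambda$-spaces admitting an embedding into $V$ form the \defn{age} of $V$. Clearly the age determines $\fI(V)$. We now prove the converse.

\begin{theorem} \label{thm:age}
Any two infinite spaces $V,V' \in \cZ$ have the same age.
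\end{theorem}

\begin{proof}
It is enough to embed into $V'$ a good subspace $W \subset V$ of dimension $n \ge m$. Identify $W$ with a point of $X_n^\circ$. For $N \ge n$, let $C_N \subset X_N$ be the set of structures into which $W$ embeds, and let $Y_N$ be its closure. The fiber $F_N$ of $X_N \to X_n$ over $W$ is an affine space by \eqref{eq:product}, and $C_N=\GL_N \cdot F_N$. Hence $C_N$ is constructible, $Y_N$ is irreducible, and $Y_N^\circ$ is non-empty.

If $W$ embeds into a subspace, then it embeds into the ambient space. Thus, in terms of \eqref{eq:product}, we have $C_N^\circ \times \bA^{q(N)} \subset C_{N+1}^\circ$. Taking closures in $X_{N+1}^\circ$ gives
\begin{equation} \label{eq:incl}
Y_N^\circ \times \bA^{q(N)} \subset Y_{N+1}^\circ.
\end{equation}
The codimension of $Y_N$ in $X_N$ is therefore non-increasing, and so is constant for $N \ge p$, say. For such $N$, the two sides of \eqref{eq:incl} are irreducible closed subsets of $X_{N+1}^\circ$ of the same dimension, and so are equal. Consequently, restriction maps $Y_{N+1}$ into $Y_N$ for all $N \ge p$.

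Any independent $p$-tuple in $V$ extends to a basis of a finite subspace containing $W$. The type of this basis lies in some $C_N$, so the type of the $p$-tuple lies in $Y_p$. These types are dense in $X_p$, and so $Y_p=X_p$. The constructible set $C_p$ thus contains a non-empty open subset of $X_p$. It therefore contains the type of an independent $p$-tuple in $V'$, and $W$ embeds into the span of this tuple.
\end{proof}

\begin{remark} \label{rmk:univ}
Suppose that no $\lambda_i$ is empty, and that $V$ is countable and satisfies only the identities common to all $\ulambda$-spaces. For any finite $W$, the orthogonal sum of $V$ and $W$ has the same ideal as $V$, so $W$ embeds into $V$. This is the universality theorem of \cite{KaZ,BDDE}, in the form used in \cite{HS2}.
\end{remark}

\section{Extensions of finite spaces} \label{s:ext}

\subsection{Amalgamation}

Let $W=k^n$ carry a structure in $X_n^\circ$, with $n \ge m$, and let $W_1,\ldots,W_q$ be finite admissible spaces containing $W$. Extend the basis of $W$ so as to identify $W_j$ with $k^{S_j}$, where the sets $S_j$ meet pairwise in $[n]$, and let $S=\bigcup_j S_j$. By Theorem~\ref{thm:key}, there is a unique admissible structure on $k^S$ that restricts to the given one on each $W_j$, and on which all free variables supported in $S$ but in no single $S_j$ vanish. We call it the \defn{free amalgam} of the $W_j$, with respect to the chosen bases. For $q=0$ we take it to be $W$.

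\begin{proposition} \label{prop:amalg}
Let $W_1$ and $W_2$ be finite admissible spaces containing a good space $W$. Then the push-out $W_1 \oplus_W W_2$ of vector spaces has an admissible structure extending those of $W_1$ and $W_2$.
\end{proposition}

\begin{proof}
Pad all three spaces by $k^m$. The good space $W \oplus k^m$ has dimension $\ge m$, so we can form a free amalgam of $W_1 \oplus k^m$ and $W_2 \oplus k^m$ over it. Restrict this structure to $W_1 \oplus_W W_2$.
\end{proof}

\subsection{A universal extension}

The next result lets us treat uncountably many extensions at once.

\begin{proposition} \label{prop:plus}
Let $W$ be good of dimension $n \ge m$. There is a finite admissible space $W^+ \supsetneq W$ such that every admissible space $W' \supset W$ of dimension $n+1$ has an embedding into $W^+$ that is the identity on $W$.
\end{proposition}

\begin{proof}
Identify $W$ with a point of $X_n^\circ$, and let $y_1,\ldots,y_q$ be the free variables of level $n+1$. For a vector $v$ in a space containing $W$, write $y_l(v)$ for $y_l(e_1,\ldots,e_n,v)$. This is homogeneous in $v$, of some degree $a_l \ge 1$. By \eqref{eq:product}, an admissible extension $W \oplus kv$ of $W$ is determined by the scalars $y_l(v)$, and these can be prescribed arbitrarily. Let $W_j=W \oplus kv_j$ be the extension with $y_l(v_j)=\delta_{lj}$, and let $U$ be the free amalgam of $W_1,\ldots,W_q$.

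Multiplying $v_j$ by an $a_j$th root of unity, while fixing the other basis vectors, preserves the conditions that characterize the structure on $U$. It is therefore an automorphism of $U$. Hence $y_l(c_1v_1+\cdots+c_qv_q)$ is a polynomial in the quantities $t_j=c_j^{a_j}$. It is homogeneous of degree $a_l$ in the $c_j$. So a monomial in it that involves a $t_j$ with $a_j \ge a_l$ must be $t_j$ itself, and the coefficient of this monomial is $y_l(v_j)=\delta_{lj}$. Thus
\[
y_l(c_1v_1+\cdots+c_qv_q)=t_l+(\text{a polynomial in the $t_j$ with $a_j<a_l$}).
\]
Solving for the $t_l$ in order of increasing $a_l$ and then extracting roots, we see that the map $(y_1,\ldots,y_q) \colon U \to k^q$ is surjective.

Let $W^+$ be $U$ padded by $k$. Given $W'=W \oplus kv'$, choose $v \in U$ with $y_l(v)=y_l(v')$ for all $l$. The vector $(v,1) \in W^+$ has the same values of the $y_l$ and lies outside $W$, so $v' \mapsto (v,1)$ defines the required embedding.
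\end{proof}

\section{The main theorems} \label{s:main}

\subsection{Back and forth}

Let $f \in R$. We say that $V'$ \defn{$f$-absorbs} $V$ if, whenever $W \subset W'$ are finite $f$-generic subspaces of $V$, every embedding $W \to V'$ extends to an embedding $W' \to V'$.

\begin{lemma} \label{lem:bf}
Let $V$ and $V'$ be countable spaces that $f$-absorb each other. Then every embedding into $V'$ of a finite $f$-generic subspace of $V$ extends to an isomorphism $V \to V'$.
\end{lemma}

\begin{proof}
Enumerate bases of $V$ and $V'$. Alternately extend the embedding to the next basis vector of $V$, and its inverse to the next basis vector of $V'$. At each stage we have an isomorphism between finite $f$-generic subspaces, and the union of these is an isomorphism $V \to V'$.
\end{proof}

\subsection{Existence and uniqueness}

Choose an infinite space $V_0 \in \cZ$ and a good subspace $M_0 \subset V_0$ of dimension $\ge m$. Using Proposition~\ref{prop:plus}, define
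\[
M_{i+1}=M_i^+, \qquad M=\bigcup_{i \ge 0} M_i.
\]
Then $M$ is countable and admissible.

\begin{lemma} \label{lem:ext}
Let $W \subset W'$ be good spaces with $\dim(W'/W)=c$. Every embedding $W \to M_i$ extends to an embedding $W' \to M_{i+c}$. In particular, $M$ $h$-absorbs every admissible space.
\end{lemma}

\begin{proof}
By induction we may assume $c=1$. Proposition~\ref{prop:amalg} makes $M_i \oplus_W W'$ into an admissible space containing $M_i$ with codimension one. This embeds into $M_i^+$ by a map that is the identity on $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\textit{Existence.} By Lemma~\ref{lem:ext}, every finite subspace of $V_0$ containing $M_0$ embeds into $M$. Thus $\fI \subset \fI(M) \subset \fI(V_0)=\fI$, and so $M \in \cZ$. Let $\alpha,\beta \colon W \to M$ be embeddings of a finite $h$-generic space. Since $M$ $h$-absorbs itself, Lemma~\ref{lem:bf} extends $\beta\alpha^{-1} \colon \alpha(W) \to M$ to an automorphism. Hence $M$ is weakly homogeneous, with witness $h$.

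\textit{Uniqueness.} Let $V,V' \in \cZ$ be countable and weakly homogeneous. As $\fI$ is prime, the product $f$ of a witness for $V$ and a witness for $V'$ is a witness for both. Let $W \subset W'$ be finite $f$-generic subspaces of $V$, and let $\alpha \colon W \to V'$ be an embedding. Theorem~\ref{thm:age} provides an embedding $W' \to V'$, and after composing with an automorphism of $V'$ it agrees with $\alpha$ on $W$. So $V'$ $f$-absorbs $V$, and by symmetry $V$ $f$-absorbs $V'$. Finally, $V$ has a finite $f$-generic subspace, and this embeds into $V'$ by Theorem~\ref{thm:age}. Lemma~\ref{lem:bf} now gives $V \cong V'$.
\end{proof}

\subsection{Complements}

The proof of Theorem~\ref{mainthm} is complete. We close by recovering the further properties of $M$ established in \cite[\S 7]{HS2}.

\begin{corollary} \label{cor:more}
The space $M$ has the following properties.
\begin{enumerate}[(a)]
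\item Every countable $V \in \cZ$ embeds into $M$. Thus $M$ represents the unique maximal isogeny class (class under mutual embeddability) of countable spaces in $\cZ$.
\item Every $n$-dimensional subspace $W$ of $M$ is carried into the finite subspace $M_n$ by an automorphism of $M$. Thus $\Aut(M)$ is linear-oligomorphic in the sense of \cite{HS1}.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Embed a good subspace of $V$ by Theorem~\ref{thm:age}, and extend to one basis vector at a time by Lemma~\ref{lem:ext}. (b) Lemma~\ref{lem:ext} gives an embedding $M_0+W \to M_n$, which extends to an automorphism because $h$ is a witness.
\end{proof}

A tuple $\umu$ is \defn{pure} if its partitions are non-empty. For such a tuple, let $E_{\umu}$ be the universal homogeneous $\umu$-space of \cite[Theorem~A]{HS1}: it is countable, every finite $\umu$-space embeds into it, and any two such embeddings differ by an automorphism. An equivariant morphism $\bA^{\umu} \to \bA^{\ulambda}$ turns $\umu$-structures into $\ulambda$-structures, and the resulting functor $\Phi$ is called \defn{algebraic}. The following is \cite[Theorem~7.1(c)]{HS2}.

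\begin{proposition} \label{prop:functor}
We have $M \cong \Phi(E_{\umu})$ for some pure tuple $\umu$ and algebraic functor $\Phi$.
\end{proposition}

\begin{proof}
Identify $M_0$ with a point of $X_n^\circ$, and use this point to form $B=A \otimes_{A_n} k$. Let $\bV'$ be the span of the $e_j$ with $j>n$. Then $B$ is a polynomial representation of $\GL(\bV')$, and so is graded and semisimple. By Theorem~\ref{thm:key}, it is a polynomial ring on homogeneous elements of positive degree. Choose a $\GL(\bV')$-stable complement $Q$ to $B_+^2$ in $B_+$. The graded map $\Sym(Q) \to B$ induces isomorphisms $\Sym^j(Q) \to B_+^j/B_+^{j+1}$, and hence is an isomorphism. Also, $Q$ is a quotient of the span of the variables of level $>n$, which is a finite sum of positive tensor powers of $\bV'$. Thus $Q \cong \bigoplus_i \bS_{\mu_i}(\bV')$ for a pure tuple $\umu$.

It follows that a $\umu$-structure on a vector space $T$ is, naturally in $T$, the same as an admissible structure on $M_0 \oplus T$ extending that of $M_0$. Restriction to $T$ defines an algebraic functor $\Phi$. Put $E=E_{\umu}$. The space $\Phi(E)$ is admissible, so $M$ $h$-absorbs it.

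Conversely, let $T$ be a good subspace of $\Phi(E)$, and let $T' \supset T$ be a finite admissible space. Amalgamating $M_0 \oplus T$ with $T'$ over $T$ (Proposition~\ref{prop:amalg}) gives an admissible structure on $M_0 \oplus T'$. This is a $\umu$-structure on $T'$ that extends the one on $T$ and induces the given $\ulambda$-structure. Since $E$ is universal and homogeneous, $T \to E$ extends to an embedding of $T'$. Thus $\Phi(E)$ $h$-absorbs $M$.

Finally, pull-back along the sum map $M_0 \oplus M_0 \to M_0$ gives a $\umu$-structure on $M_0$ inducing its original $\ulambda$-structure. So $M_0$ embeds into $\Phi(E)$, and Lemma~\ref{lem:bf} applies.
\end{proof}

\end{document}
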